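\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{define}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Traveling waves of every subsonic speed\\ for the Euler-Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In any dimension $d\geq 2$, we construct a finite energy traveling wave of the Euler-Korteweg
system for each speed strictly between $0$ and the sound speed. The capillarity $K$ and the
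pressure are subject only to mild conditions at low and high densities, and no genuine
nonlinearity is required. If $\rho K(\rho)\to\infty$ as $\rho\to0$, the waves are smooth and have
no vacuum. Otherwise their density is continuous but may vanish, and the equations hold in
conservative form. For $K=\rho^\alpha$ the threshold $\alpha=-1$ is sharp in dimension two: above
it, for a large class of pressures, no slow wave is free of vacuum.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
En toute dimension $d\geq2$, on construit une onde progressive d'\'energie finie du syst\`eme
d'Euler-Korteweg pour chaque vitesse subsonique non nulle. Ces ondes sont r\'eguli\`eres si
$\rho K(\rho)\to\infty$ en $0$; sinon leur densit\'e, continue, peut s'annuler. Pour
$K=\rho^\alpha$, le seuil $\alpha=-1$ est optimal en dimension deux.
\end{abstract}

\tableofcontents

\section{Introduction}
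An inviscid compressible fluid with internal capillarity, of density $\rho$ and velocity $u$, is
governed by the Euler-Korteweg system
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_tu+u\cdot\n u+\n g(\rho)=\n\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\n\rho|^2\big),
\end{array}\right.\qquad x\in\R^d,
\end{equation}
where $g$ and $K>0$ are smooth on $(0,\infty)$. We consider potential flows $u=\n\phi$ that are at
rest at infinity. We normalize the density at infinity to $1$, take $g(1)=0$, and assume
throughout that $g'(1)>0$. The sound speed is then $c_s=\sqrt{g'(1)}$. With
$G(\rho)=\int_1^\rho g$, the pressure is $p=\rho g-G$, and the energy and momentum are
\[
E=\int\frac{K(\rho)|\n\rho|^2+\rho|\n\phi|^2}{2}+G(\rho)\,dx,\qquad
P=\int(\rho-1)\partial_1\phi\,dx .
\]
Traveling waves $(\rho,\phi)(x_1-ct,x_\perp)$ are the critical points of $E-cP$. They solve
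\begin{equation}\label{TW}
\left\{
\begin{array}{l}
\dv(\rho\n\phi)=c\,\partial_1\rho,\\
K\Delta\rho+\frac12K'|\n\rho|^2=\frac12|\n\phi|^2-c\,\partial_1\phi+g(\rho).
\end{array}\right.
\end{equation}
The question studied here is whether localized solutions exist for all $c\in(0,c_s)$.

\paragraph{Known results for a general capillarity}
When $d=1$, \eqref{TW} can be integrated, see \cite{BDDJ}. The first localized waves for $d=2$
are due to Audiard \cite{Aud}. Under the condition $\Gamma:=3+g''(1)/g'(1)\neq0$, he minimized a
modified energy at small fixed momentum $P$, and obtained smooth waves whose speed, a Lagrange
multiplier, satisfies $c_s-c\sim P^2$. Vassenet \cite{Vas} proved that after rescaling they
converge to ground states of the KP-I equation. Conversely, Chiron \cite{Chi} built from the KP-I
lump a smooth branch of waves, defined for all subsonic speeds close to $c_s$. These constructions
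are two-dimensional, concern small amplitudes and need $\Gamma\neq0$. Existence in dimension three
is recorded as an open problem in \cite{Vas}.

\subparagraph{The Schr\"odinger case}
Much more is known if $K=\kappa/\rho$, because the Madelung transform then leads to a semilinear
Schr\"odinger equation, for which vacuum is not a singularity. Minimizers at fixed momentum were
found by B\'ethuel, Gravejat and Saut \cite{BGS} and by Chiron and Mari\c{s} \cite{CM}.
Mari\c{s} \cite{Mar} reached every subsonic speed for $d\geq3$. For the planar Gross-Pitaevskii
equation, Bellazzini and Ruiz \cite{BR} reached almost every speed, and recently Gui, Lai, Qin and
Wei \cite{GLQW} reached all of them, by bounding the energy in terms of the action and the Morse
index. For other capillarities there is no such transform: the problem is quasilinear and
degenerates where $\rho$ vanishes.

\subparagraph{Assumptions and main results}
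Waves of large amplitude may reach vacuum, so we need two notions of solution. Let
$v=\n\phi-c\vec e_1$ be the velocity in the moving frame.

\begin{define}\label{defwave}
A \emph{regular wave} is a smooth solution of \eqref{TW} on $\R^d$ with $\rho>0$,
$\rho\not\equiv1$, $\rho\to1$ at infinity, $\rho-1\in H^1$ and $\n\phi\in L^2$.

A \emph{weak wave} consists of a continuous $\rho\geq0$, with $\rho\not\equiv1$, $\rho\to1$ at
infinity and $\rho-1\in L^2$, and of a function $\phi$ on $\Omega=\{\rho>0\}$, such that
$(\rho,\phi)$ is a smooth solution of \eqref{TW} in $\Omega$,
$\int_\Omega K|\n\rho|^2+\rho|\n\phi|^2<\infty$, and in $\mathcal D'(\R^d)$
\begin{equation}\label{cons}
\left\{
\begin{array}{l}
\dv(\rho v)=0,\\
\dv(\rho v\otimes v+K\n\rho\otimes\n\rho)+\n\big(p(\rho)+\frac12(\rho K)'|\n\rho|^2\big)
=\n\dv(\rho K\n\rho).
\end{array}\right.
\end{equation}
Here the expressions containing $v$ or $\n\rho$ are extended by $0$ outside $\Omega$.
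\end{define}

Equations \eqref{cons} are the conservation laws of mass and momentum for \eqref{EK}, and they are
required to hold across the vacuum set. We use the following assumptions.
\begin{itemize}
\item[(G)] $\sup_{\rho>1}g\geq c_s^2/2$. As $\rho\to0$, $g$ is bounded from above and $p$ has a
finite limit.
\item[(K1)] $\rho K(\rho)\to\infty$ as $\rho\to0$.
\item[(K2)] $-2<\liminf_{\rho\to0}\rho K'/K\leq\limsup_{\rho\to0}\rho K'/K<\infty$.
\end{itemize}
Assumption (G) holds for all the laws $p'=c_s^2\rho^{\gamma-1}$, $\gamma>0$. It imposes neither
that $g$ be monotone nor that $G$ be nonnegative, so pressures of van der Waals type are allowed.
At least one of (K1), (K2) holds whenever $\rho K'/K$ has a finite limit at $0$, in particular for
$K=\rho^\alpha$ with any $\alpha\in\R$.

\begin{theo}\label{main}
Let $d\geq2$, assume \emph{(G)}, and let $0<c<c_s$.
\begin{enumerate}
\item Under \emph{(K1)}, there exists a regular wave of speed $c$.
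\item Under \emph{(K2)}, there exists a weak wave of speed $c$.
\end{enumerate}
\end{theo}

The next result shows that vacuum has to be allowed in the second statement, for instance when
$K$ is constant.

\begin{theo}\label{slow}
Let $d=2$. Assume that $g$ is nondecreasing and bounded near $0$, and that \emph{(K2)} holds with
$\liminf_{\rho\to0}\rho K'/K>-1$. Then there is $c_0>0$ such that no regular wave has a speed in
$(0,c_0)$.
\end{theo}

Thus for $d=2$, $K=\rho^\alpha$ and $p'=c_s^2\rho^{\gamma-1}$ with $\gamma>1$, regular waves fill
the subsonic range if $\alpha<-1$, and do not if $\alpha>-1$.

Near $c_s$, regular waves exist under a purely local condition, weaker than $\Gamma\ne0$. Set
\[
F_c(\rho)=G(\rho)-\frac{c^2(\rho-1)^2}{2\rho},\quad\text{so that}\quad
F_{c_s}(1+\eta)=\frac{c_s^2\Gamma}{6}\eta^3+\frac{g'''(1)-12c_s^2}{24}\eta^4+O(\eta^5).
\]

\begin{theo}\label{trans}
Let $d=2$ and assume only that $F_{c_s}(1+\eta)=\gamma\eta^k+O(\eta^{k+1})$, where either
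$k\in\{3,5\}$ and $\gamma\neq0$, or $k=4$ and $\gamma<0$. Then for every $c<c_s$ close to $c_s$
there is a regular wave $(\rho_c,\phi_c)$, and $\|\rho_c-1\|_\infty\to0$ as $c\to c_s$.
\end{theo}

\begin{rmq}
The case $k=3$ is $\Gamma\neq0$, for which \cite{Aud,Chi,Vas} give much finer information. The new
cases are $k=4,5$.
\end{rmq}
\begin{rmq}
Theorem \ref{main} needs some hypothesis on $g$. The Chaplygin law
$g=\frac{c_s^2}{2}(1-\rho^{-2})$ satisfies (G) except that $p$ is unbounded at $0$. For this law
$F_c(\rho)>0$ when $c<c_s$ and $\rho\neq1$, so \eqref{defW} and \eqref{poho2} below exclude all
subsonic regular waves, whatever $K$ is.
\end{rmq}
\begin{rmq}
We do not decide whether slow regular waves exist at the endpoint $K=\kappa/\rho$. In that case a
weak wave with vacuum need not come from a solution of the Schr\"odinger equation, so theorem
\ref{main} does not contain \cite{Mar,GLQW}. Stability is not addressed.
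\end{rmq}

\subparagraph{Idea of proof}
As in \cite{Aud} we start from a truncated problem, but we fix the speed instead of the momentum.
Once $\phi$ is eliminated, $E-cP$ is the sum of the capillary energy $T$ and of a nonlocal term
$W$ that scales like a volume. We minimize $T$ under a constraint on $W$, following the method of
Berestycki and Lions \cite{BL}, Berestycki, Gallou\"et and Kavian \cite{BGK}, and Brezis and Lieb
\cite{BrL} for field equations.

The main work is to remove the truncation without any smallness. First, $T$ must control the whole
energy. In the plane this comes from the stress tensor, and no Morse index is needed. For
Gross-Pitaevskii waves without zeros, an energy bound was proved in \cite{BR}. Second, the density
must be equicontinuous down to vacuum. For this we view \eqref{TW} as a harmonic map system with a
potential, for the target metric $K\,d\rho^2+\rho\,d\theta^2$, and we borrow classical tools from
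that theory: the Hopf differential (see \cite{Hel}), hole filling \cite{Wid}, and barriers defined
on the target \cite{HKW}. Under (K1), such a barrier keeps $\rho$ away from $0$. The case (K2)
follows by approximating $K$ with $K+\frac1n\rho^{-3/2}$.

\subparagraph{Plan of the paper}
Sections \ref{secell} and \ref{secen} contain the a priori estimates. Theorem \ref{main} is proved
in section \ref{secex}, theorem \ref{slow} in section \ref{secslow}, and theorem \ref{trans} in
the appendix.

\subparagraph{Notations and standard tools}
The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to constants, and
$\dot H^1=\{\phi\in L^2_{\rm loc}:\n\phi\in L^2\}$. If $d\geq3$, \emph{symmetric} means depending
only on $(x_1,|x_\perp|)$. If $d=2$, the word imposes no condition. Since $(G/\rho)'=p/\rho^2$,
assumption (G) implies that $G$ extends continuously to $0$ and that $\rho g(\rho)\to0$ there.

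Besides the De Giorgi--Nash, Morrey and Schauder estimates \cite{GT}, we use three facts. In the
first two, $a$ is measurable, $0<a_0\leq a\leq a_1$, and the constants depend only on $d,a_0,a_1$.
\begin{itemize}
\item (Meyers \cite{Mey}) There is $q\in(2,4)$ such that, if $f\in L^2\cap L^q$,
$\phi\in\dot H^1$ and $\dv(a\n\phi)=\dv f$ on $\R^d$, then $\|\n\phi\|_q\lesssim\|f\|_q$.
\item (Stampacchia \cite{Sta}) If $U\subset\R^2$ is open and bounded, $\dv(a\n w)\geq-1$ in $U$
and $w\leq0$ on $\partial U$, then $w\leq C|U|$.
\item (Lions \cite{Lio}) If a bounded sequence in $H^1(\R^d)$ does not tend to $0$ in $L^r$ for
some $2<r<2d/(d-2)$, then a subsequence of translates has a nonzero weak limit.
\end{itemize}

\section{A continuity estimate}\label{secell}
In the whole paper we write
\[
S(\rho)=\int_1^\rho\sqrt K,\quad\sigma=S(\rho),\quad u=\n\phi,\quad\theta=\phi-cx_1,\quad
V(\rho)=G(\rho)-\frac{c^2}{2}(\rho-1).
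\]
Then $v=\n\theta$, and \eqref{TW} becomes
\begin{equation}\label{sys}
\dv(\rho\n\theta)=0,\qquad\sqrt K\,\Delta\sigma=\tfrac12|v|^2+V'(\rho).
\end{equation}
Let $\Pi=\n\sigma\otimes\n\sigma+\rho v\otimes v$, with trace $e=|\n\sigma|^2+\rho|v|^2$. For a
smooth solution with $\rho>0$ we have
$\dv\Pi=\Delta\sigma\n\sigma+\frac12\n|\n\sigma|^2+\frac\rho2\n|v|^2$, that is
\begin{equation}\label{stress}
\dv\Pi=\n\big(e/2+V(\rho)\big).
\end{equation}
This gives \eqref{cons} upon inserting
$\frac12\rho|v|^2=\dv(\rho K\n\rho)-(K+\frac12\rho K')|\n\rho|^2-\rho V'$. If $d=2$, applying
$\partial_2$ to the first component of \eqref{stress}, $\partial_1$ to the second, and adding, we
get
\begin{equation}\label{cross}
\Delta\Pi_{12}=2\,\partial_1\partial_2V(\rho).
\end{equation}

\begin{prop}\label{holder}
Assume that $G$ is bounded on $(0,\bar\rho]$. Let $(\rho,\phi)$ be a symmetric regular wave with
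$0<c\leq c_s$, $\rho\leq\bar\rho$ and $\sup_x\int_{B_1(x)}e\leq\Lambda$. For each $0<\delta<1$,
there are $\beta,C>0$ such that
\[
\|\max(\rho,\delta)\|_{C^{0,\beta}(\R^d)}\leq C .
\]
They depend only on $d,\delta,\Lambda,\bar\rho,g$ and on upper bounds for $K$ and $1/K$ on
$[\delta/4,\bar\rho]$.
\end{prop}

\begin{proof}
By symmetry it suffices to work in the plane of the variables $z=(x_1,x_2)$. Fix $z_0$, let $D_t$
be the disc of center $z_0$ and radius $t$, and set $\cD(t)=\int_{D_t}e\,dz$. Let $t_0=1/2$ if
$d=2$. If $d\geq3$, let $t_0=\frac12\min(1,r_0)$, where $r_0$ is the distance from $z_0$ to the
axis. The Hopf differential
\[
\Phi=\tfrac12(\Pi_{11}-\Pi_{22})-i\Pi_{12}
=\tfrac12(\partial_1\sigma-i\partial_2\sigma)^2+\tfrac12\rho(v_1-iv_2)^2
\]
satisfies
\begin{equation}\label{ephi}
e\leq2\rho|v|^2+2|\Phi|,
\end{equation}
and \eqref{stress}, written in cylindrical coordinates, reads
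\begin{equation}\label{hopf}
(\partial_1+i\partial_2)\Phi=(\partial_1-i\partial_2)V(\rho)+f,\qquad
f=-\frac{d-2}{x_2}(\Pi_{12}-i\Pi_{22}).
\end{equation}

\emph{Step 1: $\cD(t)\lesssim t^{1/2}$ for $t_0\leq t\leq1/2$.} If $t_0=1/2$, this follows from
the hypothesis. So let $d\geq3$ and $r_0<1$. Take a cutoff $\zeta\geq0$ and $0<\kappa\leq d-2$.
Multiply the imaginary part of \eqref{hopf} by $\zeta x_2^\kappa$ and integrate over $\{x_2>0\}$:
\[
\int\zeta x_2^{\kappa-1}\big(\kappa\operatorname{Re}\Phi+(d-2)\Pi_{22}+\kappa V\big)dz
=\int x_2^\kappa\big(\Pi_{12}\,\partial_1\zeta-(\operatorname{Re}\Phi+V)\partial_2\zeta\big)dz .
\]
Now $V$ is bounded and $\kappa\operatorname{Re}\Phi+(d-2)\Pi_{22}\geq\kappa e/2$. Hence a local
bound on $\int x_2^\kappa e\,dz$ implies one on $\int x_2^{\kappa-1}e\,dz$. The hypothesis gives
the former for $\kappa=d-2$. Using in turn $\kappa=d-2,\dots,1$ and $\kappa=1/2$, we obtain
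$\int_{D_{1/2}}|x_2|^{-1/2}e\,dz\lesssim1$. The claim follows, since $|x_2|\leq3t$ on $D_t$ when
$t\geq t_0$.

\emph{Step 2: $\int_{D_t}|\Phi|\lesssim t^{1/2}$ for $0<t\leq t_0$.} Let $D=D_{t_0}$. By step 1,
$\|f\|_{L^1(D)}\lesssim t_0^{-1/2}$. According to \eqref{hopf}, $\Phi=\Phi_1+\Phi_2+\Phi_3$ on
$D$, where $\Phi_1$ is the Beurling transform of $V1_D$, $\Phi_2=(2\pi z)^{-1}*(f1_D)$, and
$\Phi_3$ is holomorphic. Since $\|\Phi_1\|_2=\|V\|_{L^2(D)}\lesssim t_0$,
\[
\int_{D_t}|\Phi_1|+|\Phi_2|\lesssim t\,t_0+t\,t_0^{-1/2}\lesssim t^{1/2}.
\]
With $t=t_0$ and step 1, this gives $\int_D|\Phi_3|\lesssim t_0^{1/2}$. As $|\Phi_3|$ is
subharmonic, $\int_{D_t}|\Phi_3|\lesssim(t/t_0)^2t_0^{1/2}\leq t^{1/2}$.

\emph{Step 3: decay of $\cD$ when $\rho(z_0)\geq\delta$.} On $\{\rho>\delta/2\}$ we have
$\Delta\sigma\geq-C$. Suppose that $t\leq t_0$ and $\rho<\delta/2$ on $\partial D_t$. We apply the
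maximum principle to $\sigma+C(x_1-z_{0,1})^2$ on the part of $D_t$ where $\rho>\delta/2$, rotated
about the axis if $d\geq3$. It yields $S(\delta)\leq S(\delta/2)+Ct^2$. Thus there is
$t_1\gtrsim1$ such that $\max_{\partial D_t}\rho\geq\delta/2$ for $0<t\leq t_2:=\min(t_0,t_1)$. We
claim that
\begin{equation}\label{ode}
\cD(t)\leq C_1\big(t\cD'(t)+t^{1/2}\big),\qquad0<t\leq t_2 .
\end{equation}
There are two cases.
\begin{itemize}
\item If $\min_{\partial D_t}\rho<\delta/4$, the oscillation of $\sigma$ on $\partial D_t$ is at
least $S(\delta/2)-S(\delta/4)$. Hence $t\cD'(t)\gtrsim1\gtrsim\cD(t)$.
\item Otherwise, let $\bar\theta$ be the mean of $\theta$ on $\partial D_t$, and multiply
$\dv_z(|x_2|^{d-2}\rho\n\theta)=0$ by $\theta-\bar\theta$. The weight $|x_2|^{d-2}$ varies by a
bounded factor on $D_{t_0}$, so Wirtinger's inequality gives
\[
\int_{D_t}\rho|v|^2\lesssim\int_{\partial D_t}|\theta-\bar\theta||v|
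\leq t\int_{\partial D_t}|v|^2\lesssim t\cD'(t).
\]
We conclude with \eqref{ephi} and step 2.
\end{itemize}
We may take $C_1\geq4$. With $2\beta=1/C_1$, \eqref{ode} means
$(t^{-2\beta}\cD)'\geq-t^{-2\beta-1/2}$, and the right-hand side is integrable at $0$. Moreover
$\cD(t)\lesssim t^{1/2}$ on $[t_2,1/2]$, by step 1 and because $t_1\gtrsim1$. Therefore
$\cD(t)\lesssim t^{2\beta}$ for all $t\leq1/2$.

\emph{Conclusion.} Let $w=\max(\sigma,S(\delta))$. On any disc of radius $t\leq1/4$, either $w$ is
constant, or the disc contains a point where $\rho\geq\delta$. In both cases
$\int|\n w|^2dz\lesssim t^{2\beta}$ on this disc, and Morrey's lemma ends the proof.
\end{proof}

In some cases the hypothesis on $e$ is automatic. This will be used for theorems \ref{slow} and
\ref{trans}.

\begin{lemma}\label{local}
Assume \emph{(K2)} and that $g$ is bounded near $0$. For each $\bar\rho$ there is $\Lambda$ such
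that all regular waves with $0<c\leq c_s$ and $\rho\leq\bar\rho$ satisfy
$\sup_x\int_{B_1(x)}e\leq\Lambda$.
\end{lemma}
\begin{proof}
By (K2), $\rho\sqrt K\to0$ and $(\rho\sqrt K)'\sim\sqrt K$ near $0$. Hence
$s=\int_0^\rho\sqrt K$ is bounded and $s\sim\rho\sqrt K$ on $(0,\bar\rho]$. Multiplying the second
equation of \eqref{sys} by $\zeta^2s/\sqrt K$, with $\zeta$ a cutoff, we find
$\int\zeta^2e\lesssim\int|\zeta||\n\zeta||\n\sigma|+\zeta^2$. Young's inequality concludes.
\end{proof}

\section{Control of the energy}\label{secen}
We split $E-cP=T+W$, where $T=\frac12\int|\n\sigma|^2$ and
\begin{equation}\label{defW}
W(\rho,\phi)=\int G(\rho)+\frac\rho2|\n\phi|^2-c(\rho-1)\partial_1\phi
=\int F_c(\rho)+\frac\rho2\Big|\n\phi-c\frac{\rho-1}{\rho}\vec e_1\Big|^2 .
\end{equation}
The following Pohozaev identities are those of \cite[proposition 5.1]{Aud}. We recall their proof.

\begin{lemma}\label{poho}
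Any regular wave satisfies
\begin{gather}
\int\rho|u|^2=cP=2\int G(\rho)+\frac{2(d-2)}{d}T,\label{poho1}\\
W=-\frac{d-2}{d}T,\qquad\int|\partial_2\sigma|^2+\rho u_2^2=\frac2dT.\label{poho2}
\end{gather}
\end{lemma}
\begin{proof}
The field $\rho u-c(\rho-1)\vec e_1\in L^2$ is divergence free, hence orthogonal to $u$. This is
the first equality. If $l$ is the density of $T+W$, \eqref{TW} gives
\[
\dv\big(\partial_j\sigma\n\sigma+u_j(\rho u-c(\rho-1)\vec e_1)\big)=\partial_jl .
\]
All the differentiated quantities are in $L^1$. Testing with $x_j\zeta(x/r)$, $\zeta$ a cutoff,
and letting $r\to\infty$, we get $\int|\partial_j\sigma|^2+\rho u_j^2=T+W+\delta_{1j}cP$. The sum
over $j$ is $2T=d(T+W)$, whence \eqref{poho2}. Finally $W=\int G-cP/2$, which completes
\eqref{poho1}.
\end{proof}

In the rest of this section we assume (G) and fix $c\in(0,c_s)$ and $\bar\rho>1$.

\begin{define}
An \emph{approximating sequence} is a sequence $(\rho_n,\phi_n)$ of symmetric regular waves of
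speed $c$, for capillarities $K_n$, such that $\rho_n\leq\bar\rho$, the capillary energies
$T_n=\frac12\int K_n(\rho_n)|\n\rho_n|^2$ are bounded, and $K_n\to K$ in
$C^\infty([\delta,\bar\rho])$ for each $\delta>0$.
\end{define}
Here $K_n$ need only be defined on an interval that contains the range of $\rho_n$ and, for large
$n$, $[\delta,\bar\rho]$. The quantities $\sigma_n,\Pi_n,e_n$ are computed with $K_n$.

We fix a smooth $\omega:\R^+\to[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.
Then
\begin{equation}\label{splitP}
P=\int\big(\rho-1+\omega(\rho)\big)u_1-\int\omega(\rho)u_1,\qquad
|\rho-1+\omega(\rho)|\lesssim\sqrt\rho\,|\rho-1| .
\end{equation}

\begin{prop}\label{energy}
For an approximating sequence, $\|\rho_n-1\|_2+\|\sqrt{\rho_n}u_n\|_2\lesssim1$ and
$\|\rho_n-1\|_\infty\gtrsim1$.
\end{prop}

\begin{proof}
We take $n$ large and omit the index when possible. Fix $c_1\in(c,c_s)$ and $0<\delta<\min(1/4,\bar\rho-1)$
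such that $2G(\rho)\geq c_1^2(\rho-1)^2/\rho$ for $|\rho-1|\leq\delta$. Set
\[
A=\{|\rho-1|>\delta\},\qquad N=\|\sqrt\rho\,u\|_2,\qquad X^2=\int_{A^c}\frac{(\rho-1)^2}{\rho}.
\]

\emph{The momentum near vacuum.} Let $Y\subset\R^{d-1}$ be the projection of $\{\rho<1/2\}$ along
$\vec e_1$. On each line over $Y$, $\rho$ crosses $[1/2,3/4]$, so
\[
|Y|\leq4\int_{\{1/2<\rho<3/4\}}|\partial_1\rho|\lesssim(T|A|)^{1/2}.
\]
Let $b(x_\perp)$ be the gradient of the Newtonian potential of $1_Y$ in $\R^{d-1}$. Then
$\dv_\perp b=1_Y$ and $|b(y)|\lesssim\int_Y|y-y'|^{2-d}dy'\lesssim|Y|^{1/(d-1)}$. The function
$\omega=\omega(\rho)\in C_c^\infty$ vanishes outside $\R\times Y$, so two integrations by parts
give
\[
\int\omega\,\partial_1\phi=\int\omega\,\partial_1\phi\,\dv_\perp b
=\int b\cdot\big(\partial_1\omega\,\n_\perp\phi-\partial_1\phi\,\n_\perp\omega\big).
\]
The last integrand is supported in $\{1/4\leq\rho\leq1/2\}$. Hence
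$|\int\omega u_1|\lesssim|Y|^{1/(d-1)}T^{1/2}N$.

Let $Z=|A|+T(T|A|)^{1/(d-1)}$. From $N^2=cP$ and \eqref{splitP} we obtain $N\leq cX+C\sqrt Z$.
Since $G$ is bounded, \eqref{poho1} also gives $N^2\geq c_1^2X^2-C|A|$. As $c<c_1$, it follows
that $X^2\lesssim Z$, and therefore
\begin{equation}\label{byA}
\|\rho-1\|_2^2+N^2\lesssim|A|+|A|^{1/(d-1)} .
\end{equation}
In particular $A\neq\emptyset$, which is the lower bound on $\|\rho-1\|_\infty$. If $d\geq3$,
Sobolev's inequality gives $|A|\lesssim T^{d/(d-2)}$, and the proof is complete.

\emph{The case $d=2$.} By \eqref{byA}, $\ell_n=\|\rho_n-1\|_2$ satisfies
$N_n^2\lesssim|A_n|\sim\ell_n^2$. Suppose that $\ell_n\to\infty$ along a subsequence, and denote
by a tilde the composition with $x\mapsto\ell_nx$. By \eqref{poho2},
\[
\|\tilde\rho_n-1\|_2=1,\qquad
\|\n\tilde\sigma_n\|_2+\|\sqrt{\tilde\rho_n}\,\tilde u_n\|_2\lesssim1,\qquad
\|\sqrt{\tilde\rho_n}\,\tilde u_{n,2}\|_2\lesssim1/\ell_n ,
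\]
and $|\{|\tilde\rho_n-1|>\delta\}|\gtrsim1$. For each $\varepsilon\in(0,1)$, the functions
$\max(\tilde\rho_n,\varepsilon)-1$ are bounded in $H^1$. By Lions' lemma, Rellich's theorem and a
diagonal argument, we may assume after translations that $\tilde\rho_n\to\tilde\rho$ a.e., with
\[
\tilde\rho-1\in L^2,\qquad h:=\max(\tilde\rho,1/2)-1\in H^1\setminus\{0\}.
\]
On the other hand
\[
\tilde\Pi_{n,12}=\ell_n^{-2}\partial_1\tilde\sigma_n\partial_2\tilde\sigma_n
+\tilde\rho_n\tilde u_{n,1}\tilde u_{n,2}-c\tilde\rho_n\tilde u_{n,2}\longrightarrow0
\quad\text{in }L^1+L^2 .
\]
Identity \eqref{cross} is scale invariant and $V$ is continuous on $[0,\bar\rho]$, so
$\partial_1\partial_2V(\tilde\rho)=0$. As $V(\tilde\rho)\in L^2$, the Fourier transform shows that
$V(\tilde\rho)=0$. Now $V'(1)=-c^2/2\neq0$, so for some $\varepsilon>0$ the function $|h|$ takes
a.e. no value in $(0,\varepsilon)$. Then $\min(|h|/\varepsilon,1)$ is an indicator function in
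$H^1(\R^2)$. It must vanish, which contradicts $h\neq0$.
\end{proof}

\begin{coro}\label{compact}
Let $(\rho_n,\phi_n)$ be an approximating sequence, $0<\delta<1$ and $r>0$. For large $n$:
\begin{enumerate}
\item $|\rho_n(x)-\rho_n(y)|\leq\delta+C|x-y|^\beta$, with $C,\beta>0$ independent of $n,x,y$;
\item if $\rho_n\geq\delta$ on $B_{2r}(x)$, then $\rho_n$, $u_n$ and each of their derivatives are
bounded on $B_r(x)$, independently of $n$ and $x$.
\end{enumerate}
\end{coro}
\begin{proof}
Proposition \ref{energy} bounds $\sup_x\int_{B_1(x)}e_n$, so the first point follows from
proposition \ref{holder}. For the second, the first equation of \eqref{sys} is uniformly elliptic
with a uniformly H\"older coefficient, and $\n\theta_n$ is bounded in $L^2(B_{2r}(x))$. Schauder
estimates bound $\n\theta_n$ in $C^{0,\beta}$, then $\sigma_n$ in $C^{2,\beta}$, and so on.
\end{proof}

\section{Existence of traveling waves}\label{secex}
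We assume (G), fix $c\in(0,c_s)$, and fix $\bar\rho>1$ such that $g(\bar\rho)>c^2/2$. A \emph{test
pair} is a pair $(\rho_*,\phi_*)\in(1+C_c^\infty)\times C_c^\infty$ with $\rho_*$ symmetric,
$0<\rho_*\leq\bar\rho$ and $W(\rho_*,\phi_*)\leq-1$. We write
$T_*=\frac12\int K(\rho_*)|\n\rho_*|^2$.

Test pairs exist, and they do not depend on $K$. Indeed $F_c\to-\infty$ at $0$, so there is a
radial $\rho_*$, small and constant on a large ball, with $\int F_c(\rho_*)<0$. Since
$\partial_1C_c^\infty$ is dense in $L^2$, we can choose $\phi_*$ with
\[
\int F_c(\rho_*)+\frac{\rho_*}{2}\Big(\partial_1\phi_*-c\frac{\rho_*-1}{\rho_*}\Big)^2=-a<0 .
\]
By \eqref{defW}, the pair $(\rho_*,\phi_*)(x_1,x_\perp/b)$ has $W=b^{d-1}(-a+O(b^{-2}))$, which is
below $-1$ for large $b$.

\subsection{Minimizers for a truncated capillarity}
\begin{prop}\label{trunc}
Let $(\rho_*,\phi_*)$ be a test pair. Let $\chi\in C_c^\infty((0,\infty);[0,1])$ be equal to $1$
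on the range of $\rho_*$, and such that $J=\{\chi>0\}$ is an interval. Then the capillarity
$K/\chi^2$, defined on $J$, admits a symmetric regular wave of speed $c$ with $T\leq T_*^{d/2}$.
\end{prop}

\begin{proof}
Let $R$ solve $R'=\chi(R)/\sqrt{K(R)}$, $R(0)=1$. It is a diffeomorphism from $\R$ onto $J$ with
bounded derivatives, and it is the inverse of the function $S$ associated with $K/\chi^2$. For
$\sigma\in H^1$, set
\[
T(\sigma)=\frac12\int|\n\sigma|^2,\qquad\cW(\sigma)=\min_{\phi\in\dot H^1}W(R(\sigma),\phi).
\]
The minimum is attained at the solution $\phi$, unique up to a constant, of
$\dv(\rho\n\phi)=c\partial_1\rho$ with $\rho=R(\sigma)$. This solution is symmetric if $\sigma$
is. Under $\sigma\mapsto\sigma(\cdot/b)$, $T$ is multiplied by $b^{d-2}$ and $\cW$ by $b^d$. Let
$w_2=0$ and $w_d=-1$ for $d\geq3$, and consider
\[
\mu=\inf\{T(\sigma):\ \sigma\in H^1\setminus\{0\}\text{ symmetric},\ \cW(\sigma)\leq w_d\}
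\leq T_* .
\]

\emph{A nonzero weak limit.} The function $F_c\circ R$ is bounded, and since $c<c_s$ it has a
nondegenerate local minimum, equal to $0$, at $0$. By \eqref{defW}, there is $a>0$ such that for
every $r>2$
\begin{equation}\label{lowW}
\cW(\sigma)\geq a\|\sigma\|_2^2-C_r\|\sigma\|_r^r .
\end{equation}
Let $(\sigma_n)$ be a minimizing sequence. If $d=2$, we dilate it so that $\|\sigma_n\|_2=1$. If
$d\geq3$, it is bounded in $L^2$ by \eqref{lowW} with $r=2d/(d-2)$. In both cases \eqref{lowW}
shows that $\|\sigma_n\|_r\not\to0$ for $2<r<2d/(d-2)$. By Lions' lemma, after translations and
extraction, $\sigma_n\to\sigma\neq0$ weakly in $H^1$ and a.e. For $d\geq3$ the translations stay
at bounded distance from the axis, since otherwise rotations would give arbitrarily many disjoint
balls, each carrying a fixed amount of $\int\sigma_n^2$. So we may translate along the axis only,
and $\sigma$ is symmetric.

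\emph{Splitting.} Let $\tau_n=\sigma_n-\sigma$, so that $T(\sigma_n)=T(\sigma)+T(\tau_n)+o(1)$. We
claim that
\begin{equation}\label{split}
\cW(\sigma_n)\geq\cW(\sigma)+\cW(\tau_n)+o(1).
\end{equation}
Let $\rho_n=R(\sigma_n)$ and $\rho=R(\sigma)$, let $\phi_n,\phi$ be the associated potentials, and
set $\psi_n=\phi_n-\phi$. By uniqueness of $\n\phi$, $\n\psi_n\rightharpoonup0$ in $L^2$. Moreover
\[
\dv(\rho_n\n\psi_n)=\dv\big((\rho_n-\rho)(c\vec e_1-\n\phi)\big),
\]
and the field on the right tends to $0$ in $L^2_{\rm loc}$. Caccioppoli's inequality and Rellich's
theorem give $\n\psi_n\to0$ in $L^2_{\rm loc}$. By Meyers' estimate $\n\psi_n$ is bounded in
$L^q$, so $|\n\psi_n|^2\rightharpoonup0$ in $L^{q/2}$. Since
$|\rho_n-R(\tau_n)|\lesssim\min(|\sigma|,1)\in L^2\cap L^\infty$, we deduce
\[
\int\rho_n|\n\phi_n|^2=\int\rho|\n\phi|^2+\int R(\tau_n)|\n\psi_n|^2+o(1).
\]
By dominated convergence $(\rho_n-1)-(\rho-1)-(R(\tau_n)-1)\to0$ in $L^2$, so the momentum splits
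in the same way. Finally $|G(\rho_n)-G(\rho)-G(R(\tau_n))|\lesssim|\sigma||\tau_n|$, which tends
to $0$ in $L^1$. Thus $W(\rho_n,\phi_n)=W(\rho,\phi)+W(R(\tau_n),\psi_n)+o(1)$, and \eqref{split}
follows.

\emph{The limit is a minimizer.} Suppose that $\cW(\sigma)>w_d$. If $d=2$, \eqref{split} gives
$\cW(\tau_n)<0$ for large $n$. Then $T(\tau_n)\geq\mu$ and $T(\sigma)=0$, which is false. If
$d\geq3$, let $w=-\cW(\sigma)<1$ and $\nu=(d-2)/d$. By scaling, $T(\tau)\geq\mu|\cW(\tau)|^\nu$
for every symmetric $\tau$ with $\cW(\tau)<0$, so \eqref{split} yields
$\mu\geq T(\sigma)+\mu(1-w)^\nu$. This forces $\mu>0$ and $w>0$, and then
$1\geq w^\nu+(1-w)^\nu>1$, a contradiction. Hence $\cW(\sigma)\leq w_d$ and $T(\sigma)=\mu$.

\emph{The Euler-Lagrange equation.} For a symmetric $h\in C_c^\infty$, let $T(t,b)$ and $W(t,b)$
be the values of $T$ and $W$ at the pair $(R(\sigma+th),\phi)(x_1,x_\perp/b)$. These are smooth
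functions near $(0,1)$, and this point is a local minimum of $T(t,b)$ under the constraint
$W(t,b)\leq W(0,1)$. The constraint is nondegenerate, because
\[
\partial_bW(0,1)=(d-1)\cW(\sigma)-\int\rho|\n_\perp\phi|^2<0 .
\]
Indeed, $\n_\perp\phi=0$ would imply $\n\phi=0$, then $\partial_1\rho=0$ and $\sigma=0$. So
$\n T+\lambda\n W=0$ at $(0,1)$ for some $\lambda\geq0$. The derivative in $b$ determines
$\lambda$, which is therefore independent of $h$. The derivative in $t$ gives
\[
\Delta\sigma=\lambda R'(\sigma)\big(\tfrac12|v|^2+V'(\rho)\big)\quad\text{in }\mathcal D'(\R^d),
\]
symmetric test functions being sufficient as both sides are symmetric. Since $\sigma$ is not
harmonic, $\lambda>0$. We replace $(\sigma,\phi)$ by
$(\sigma,\sqrt\lambda\,\phi)(\cdot/\sqrt\lambda)$ and obtain a weak solution of \eqref{sys} for
the capillarity $K/\chi^2$.

\emph{Regularity.} The equation for $\theta$ is uniformly elliptic. The De Giorgi--Nash theorem
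and Caccioppoli's inequality give $\int_{B_r(x)}|v|^2\leq Cr^{d-2+\beta}$ for some
$\beta\in(0,1)$, all $x$ and all $r\leq1$. The same bound then holds for
$\int_{B_r(x)}|\Delta\sigma|$. By Morrey's estimate on Newtonian potentials, $\sigma$ is uniformly
H\"older continuous, and in particular it tends to $0$ at infinity. Schauder theory shows that
$(\rho,\phi)$ is a regular wave.

Its capillary energy is $T=\lambda^{(d-2)/2}\mu$. If $d\geq3$, \eqref{poho2} gives
$\lambda^{d/2}\leq|W|\leq T$, so $\lambda\leq\mu$. In every dimension, $T\leq\mu^{d/2}$.
\end{proof}

\subsection{Absence of vacuum under (K1)}
The first part of theorem \ref{main} is contained in the following statement.

\begin{prop}\label{regular}
Assume \emph{(K1)}. For any test pair, there is a symmetric regular wave of speed $c$ with
$\rho\leq\bar\rho$ and $T\leq T_*^{d/2}$.
\end{prop}

\begin{proof}
For large $n$, choose $\chi_n$ as in proposition \ref{trunc}, equal to $1$ on $[1/n,\bar\rho]$,
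and such that $g>c^2/2$ on $\{\chi_n>0\}\cap[\bar\rho,\infty)$. Let $(\rho_n,\phi_n)$ be the wave
obtained for $K_n=K/\chi_n^2\geq K$. On the bounded set $\{\rho_n>\bar\rho\}$, $\sigma_n$ is
subharmonic, so this set is empty. We thus have an approximating sequence. It suffices to bound
$\rho_n$ from below by a positive constant, since the truncation is then inactive for large $n$.

\emph{A bound on the phase.} By corollary \ref{compact} and the bound on $\|\rho_n-1\|_2$, the set
$\{\rho_n\leq1/2\}$ is covered by a bounded number of unit balls. Given $x_0$, there is therefore
a radius $r\geq2$, bounded independently of $n$ and $x_0$, such that $\rho_n>1/2$ within distance
$1$ of the boundary of $B=B_r(x_0)$. By corollary \ref{compact}, $\n\theta_n$ is bounded on
$\partial B$. After subtracting a constant from $\theta_n$, the maximum principle gives
$|\theta_n|\leq M$ in $B$, where $M\geq r$ is independent of $n$ and $x_0$.

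\emph{The barrier.} We drop the index of the wave. Let $\cL=\rho^{-1}\dv(\rho\n\,\cdot)$ and
\[
H_n(\rho)=\int_\rho^1\sqrt{K_n(t)/t}\,dt,\qquad
w=H_n(\rho)+\frac{\theta^2+|x-x_0|^2}{2}.
\]
With $\xi=\n(H_n(\rho))=-\n\sigma/\sqrt\rho$, equations \eqref{sys} give
\[
\cL w=|v|^2+d-\frac{\frac12|v|^2+V'(\rho)+\frac12|\xi|^2+(x-x_0)\cdot\xi}{\sqrt{\rho K_n(\rho)}} .
\]
Consider a point where $w$ reaches its maximum over $\overline B$. If it is interior, then
$\n w=0$ there, so $|\xi|\leq M(|v|+1)$. Since $V'$ is bounded from above on $(0,\bar\rho]$,
\[
0\geq\cL w\geq(|v|^2+1)\Big(1-\frac{C}{\sqrt{\rho K(\rho)}}\Big).
\]
By (K1), $\rho\geq\delta$ at this point, for some $\delta\in(0,1/2)$ independent of $n$ and $x_0$.
The same holds if the point is on $\partial B$. Let $H$ be defined like $H_n$, with $K$ in place
of $K_n$. For $n\geq1/\delta$ we conclude that
\[
H(\rho(x_0))\leq w(x_0)\leq H(\delta)+M^2 .
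\]
Assumption (K1) implies $H(\rho)\to\infty$ as $\rho\to0$, so this is the required lower bound.
\end{proof}

\subsection{Convergence to a weak wave under (K2)}
Let $K_n=K+\frac1n\rho^{-3/2}$, which satisfies (K1). Proposition \ref{regular}, applied to each
$K_n$ with the same test pair, provides an approximating sequence $(\rho_n,\phi_n)$. By
proposition \ref{energy} we can translate it so that $|\rho_n(0)-1|\gtrsim1$.

By corollary \ref{compact}, a subsequence of $\rho_n$ converges locally uniformly to a uniformly
continuous $\rho\not\equiv1$. Moreover $(\rho_n,u_n)$ converges in $C^\infty_{\rm loc}$ on
$\Omega=\{\rho>0\}$. Normalizing $\phi_n$ at one point of each component of $\Omega$, we get a
solution $(\rho,\phi)$ of \eqref{TW} in $\Omega$. Fatou's lemma gives the integrability required
in definition \ref{defwave}, and then $\rho\to1$ at infinity by uniform continuity. It remains to
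prove \eqref{cons}. This rests on the fact that no energy concentrates on the vacuum set.

\begin{lemma}
For any $\zeta\in C_c^\infty$ with $\zeta\geq0$, we have
$\displaystyle\lim_{\delta\to0}\ \sup_n\int_{\{\rho_n<\delta\}}\zeta e_n=0$.
\end{lemma}
\begin{proof}
Let $m_n(\rho)=\rho\sqrt{K_n(\rho)}$. The quantity $\rho K_n'/K_n$ is a convex combination of
$\rho K'/K$ and $-3/2$. By (K2) there are $a,\delta_0>0$, independent of $n$, such that
\[
\frac{m_n'}{\sqrt{K_n}}=\frac{\rho m_n'}{m_n}=1+\frac{\rho K_n'}{2K_n}\geq a
\quad\text{on }(0,\delta_0].
\]
As $m_n\sim1$ on $[\delta_0,\bar\rho]$, we have $m_n(\delta)\lesssim(\delta/\rho)^am_n(\rho)$ for
$\delta\leq\rho\leq\bar\rho$. For $\delta<\delta_0$, multiply the equation
$\Delta\sigma_n=K_n^{-1/2}(\frac12|v_n|^2+V'(\rho_n))$ by $\zeta\,m_n(\min(\rho_n,\delta))$ and
integrate. After discarding the nonnegative contribution of $|v_n|^2$ on $\{\rho_n\geq\delta\}$,
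\[
\int_{\{\rho_n<\delta\}}\zeta\Big(a|\n\sigma_n|^2+\frac{\rho_n}{2}|v_n|^2\Big)
\lesssim\delta^a\int|\n\zeta||\n\sigma_n|
+\sup_{0<t\leq\bar\rho}\min\Big(1,\frac\delta t\Big)^a|tV'(t)| .
\]
The right-hand side tends to $0$ with $\delta$, uniformly in $n$, because $tV'(t)\to0$ as
$t\to0$.
\end{proof}

The waves $(\rho_n,\phi_n)$ satisfy \eqref{cons} with $K_n$, and $p(\rho_n)\to p(\rho)$ locally
uniformly. The other quantities in \eqref{cons} are
\[
\rho_nv_n,\qquad\rho_nK_n\n\rho_n=m_n\n\sigma_n,\qquad\Pi_n,\qquad
(\rho K_n)'(\rho_n)|\n\rho_n|^2 .
\]
By (K2) they are all $O(e_n+\sqrt{e_n})$, and they converge locally uniformly in $\Omega$. By the
lemma, they converge in $L^1_{\rm loc}(\R^d)$ to their limits extended by $0$. Hence \eqref{cons}
holds, and theorem \ref{main} is proved.\qed

\section{Vacuum at small speed}\label{secslow}
We work under the hypotheses of theorem \ref{slow}. Let $(\rho,\phi)$ be a regular wave with
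$0<c\leq c_s$ and $c^2/2<g(2)$. The maximum principle gives $\rho\leq2$, so lemma \ref{local} and
proposition \ref{holder} apply. In this section the constants depend only on $K$ and $g$. The key
point is that a thin layer of low but positive density cannot carry a large jump of the phase.

\begin{prop}\label{osc}
The oscillation of $\theta$ on any unit disc is bounded by a constant.
\end{prop}

\begin{proof}
We may center the disc at $0$. Let $q(\rho)=\sqrt{\rho K(\rho)}$. By hypothesis there is $a>0$
such that $q(\rho)\lesssim(\rho/M)^aq(M)$ for $0<\rho\leq M\leq2$. So we can fix
$\vartheta\in(0,1)$ with $q(\vartheta M)\leq q(M)/2$ for all $M\leq2$. Since $\rho K'/K$ is
bounded, $K\sim K(M)$ on $[\vartheta M/2,M]$, uniformly in $M\leq2$. Set
\[
M_j=2\vartheta^j,\qquad\tau_j=\lambda\,q(M_j),\qquad\Theta(x)=(|x|,\theta(x))\in\R^2,
\]
where $\lambda$ is a large constant, chosen below. For $z\in\R^2$ with $z_1\geq2\tau_0$, consider
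the bounded open sets $U_j=\{|\Theta-z|<\tau_j\}$.

\emph{Claim: there is $\varepsilon>0$ such that, if $|U_j|\leq\varepsilon\tau_j^2$ for all $j\geq0$,
then $\rho\leq M_j$ on $U_j$ for all $j\geq0$.}

The conclusion holds for $j=0$. Assume it for some $j$, and write $M,\tau,U$ for $M_j,\tau_j,U_j$.
Fix a smooth $h:\R^2\to[0,1]$ with $h(y)=0$ for $|y|\leq1/2$ and $h(y)=1$ for $|y|\geq1$. On $U$,
define
\[
w=\frac{\sigma-S(\vartheta M/2)}{\Sigma}-h\Big(\frac{\Theta-z}{\tau}\Big),\qquad
\Sigma=S(M)-S(\vartheta M/2)\sim M\sqrt{K(M)} .
\]
Then $w\leq0$ on $\partial U$, and $\vartheta M/2<\rho\leq M$ on $U^+=U\cap\{w>0\}$. With
$\cL=\rho^{-1}\dv(\rho\n\,\cdot)$, we have on $U^+$
\[
\frac{\cL\sigma}{\Sigma}=\frac{\frac12|v|^2+V'}{\Sigma\sqrt K}
+\frac{\rho\sqrt K}{\Sigma}|\n\ln\rho|^2
\geq\frac{\lambda^2}{\tau^2}\Big(\frac{|v|^2}{C}-C\Big)+\frac{|\n\ln\rho|^2}{C}.
\]
Since $\cL\theta=0$ and $|x|\geq\tau$ on $U$, we also have
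\[
\Big|\cL\Big[h\Big(\frac{\Theta-z}{\tau}\Big)\Big]\Big|
\leq C\,\frac{1+|v|^2}{\tau^2}+C\,\frac{|\n\ln\rho|}{\tau}.
\]
These constants do not depend on $\lambda$. We fix $\lambda$ so large that the terms in $|v|^2$
are absorbed, and use Young's inequality on the last term. This gives
$\dv(\frac\rho M\n w)\geq-C/\tau^2$ on $U^+$, where $\rho/M\in[\vartheta/2,1]$. By Stampacchia's
estimate, $w\leq C|U|/\tau^2\leq C\varepsilon$.

As $\tau_{j+1}\leq\tau/2$, the term in $h$ vanishes on $U_{j+1}$. Thus on this set
$\sigma\leq S(\vartheta M/2)+C\varepsilon\Sigma\leq S(\vartheta M)$, if $\varepsilon$ is small
enough, independently of $j$. The claim is proved.

Now let $z$ belong to the rectangle $Q=[2\tau_0+1,2\tau_0+2]\times\theta(B_1)$. The maximum
principle and the connectedness of circles imply $\theta(B_1)\subset\theta(\partial B_r)$ for
$r\geq1$. So $z=\Theta(x)$ for some $x$, which lies in every $U_j$. Since $\rho(x)>0$, the claim
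shows that $|U_j|>\varepsilon\tau_j^2$ for some $j$.

Let $\nu$ be the image under $\Theta$ of the Lebesgue measure on $B_{3\tau_0+2}$. We have shown
that the Hardy--Littlewood maximal function of $\nu$ exceeds $\varepsilon/\pi$ on $Q$. The weak
type $(1,1)$ inequality gives $|Q|\lesssim|B_{3\tau_0+2}|/\varepsilon$, and $|Q|$ is the
oscillation of $\theta$ on $B_1$.
\end{proof}

\subparagraph{End of proof of theorem \ref{slow}}
Let $\zeta_k=\zeta(\cdot-k)$, $k\in\Z^2$, be a smooth partition of unity with $\zeta$ supported in
$B_1$. Then
\[
\int\omega(\rho)u_1=-\sum_k\int\big(\phi-\phi(k)\big)\,\partial_1\big(\zeta_k\omega(\rho)\big).
\]
Each term is bounded, by proposition \ref{osc} and lemma \ref{local}. It vanishes unless
$\rho<1/2$ somewhere in $B_1(k)$, and in that case $\int_{B_2(k)}(\rho-1)^2\gtrsim1$ by
proposition \ref{holder}. Hence $|\int\omega(\rho)u_1|\lesssim\|\rho-1\|_2^2$.

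The hypotheses on $g$ give $G(\rho)\sim(\rho-1)^2$ on $(0,2]$, so by \eqref{poho1}
\[
\int\rho|u|^2=cP\sim\|\rho-1\|_2^2 .
\]
From \eqref{splitP} we deduce $0<P\lesssim\|\rho-1\|_2^2\lesssim cP$. Therefore $c\gtrsim1$.\qed

\appendix
\section{Remarks on the transonic regime}
We prove theorem \ref{trans}. Its conclusion involves $K$ and $g$ only near $\rho=1$, so we may
modify them elsewhere. We arrange that $g$ is bounded near $0$, that $g(2)>c_s^2/2$, and that
$K=\rho^{-3/2}$ near $0$. Then (G), (K1) and (K2) all hold, and we take $\bar\rho=2$.

\paragraph{The capillary energy tends to zero}
We use a long wave ansatz, as in \cite[proposition 3.3]{Aud}. The assumption on $(k,\gamma)$
allows us to choose $\varphi\in C_c^\infty(\R^2)$ with $\gamma\int(\partial_1\varphi)^k<0$. For
small $a>0$ and $b=\varepsilon a^{(k-2)/2}$, define
\[
1-\frac1{\rho_*}=a\,(\partial_1\varphi)(x_1,bx_2),\qquad\phi_*=c_sa\,\varphi(x_1,bx_2).
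\]
At $c=c_s$, \eqref{defW} gives
\[
W(\rho_*,\phi_*)=\frac{a^k}{b}\Big(\gamma\int(\partial_1\varphi)^k+O(a+\varepsilon^2)\Big).
\]
We fix $\varepsilon$ so that this is negative for all small $a$. Then
$T_*=O(a^2/b)=O(a^{3-k/2})$ tends to $0$ with $a$, since $k\leq5$. For each such $a$, $W$ remains
negative when $c$ is close to $c_s$, and a dilation produces a test pair with the same $T_*$.
Proposition \ref{regular} therefore provides regular waves $(\rho_c,\phi_c)$ with $\rho_c\leq2$
and $T\to0$ as $c\to c_s$.

\paragraph{The amplitude tends to zero}
Let $f=V(\rho_c)\in H^1$. As $V'$ and $1/K$ are bounded on $(0,2]$, $\|\n f\|_2\lesssim\sqrt T$.
Since $|\Pi_{12}|^2\leq e\,(|\partial_2\sigma|^2+\rho u_2^2)$, lemma \ref{local} and
\eqref{poho2} give
\[
\sum_{j\in\Z^2}\|\Pi_{12}\|_{L^1(B_1(j))}^2\lesssim T .
\]
Let $\psi$ be a Schwartz function whose Fourier transform is supported in $B_1$ and equals $1$
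near $0$, and set $f_0=\psi*f$. Then $\|\psi*\Pi_{12}\|_2+\|f-f_0\|_2\lesssim\sqrt T$. By
\eqref{cross},
\[
\|m\widehat{f_0}\|_2\lesssim\sqrt T,\qquad m(\xi)=\frac{|\xi_1\xi_2|}{|\xi|^2}+|\xi| .
\]
The angular integral of $m^{-2}$ at radius $r\leq1$ is $O(1/r)$, so $1/m\in L^2(B_1)$. Hence
$\|f_0\|_\infty\lesssim\sqrt T$, and
\begin{equation}\label{smallV}
\sup_x\|V(\rho_c)\|_{L^2(B_1(x))}\longrightarrow0\quad\text{as }c\to c_s .
\end{equation}
Suppose that $\|\rho_c-1\|_\infty\geq\eta$ along a sequence $c\to c_s$, for some small $\eta>0$.
Then $|\rho_c-1|=\eta$ at some point. By proposition \ref{holder} and $V'(1)=-c^2/2$, we have
$|V(\rho_c)|\gtrsim\eta$ on a disc of fixed radius around this point. This contradicts
\eqref{smallV}. Thus $\|\rho_c-1\|_\infty\to0$, and for $c$ close to $c_s$ the waves solve the
unmodified system.\qed

\begin{thebibliography}{99}
\bibitem{Aud} C. Audiard, Small energy traveling waves for the Euler-Korteweg system,
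\emph{Nonlinearity} 30 (2017); arXiv:1612.02302.
\bibitem{BR} J. Bellazzini, D. Ruiz, Finite energy traveling waves for the Gross-Pitaevskii
equation in the subsonic regime, \emph{Amer. J. Math.} 145 (2023).
\bibitem{BDDJ} S. Benzoni-Gavage, R. Danchin, S. Descombes, D. Jamet, Structure of Korteweg models
and stability of diffuse interfaces, \emph{Interfaces Free Bound.} 7 (2005).
\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \'Equations de champs scalaires euclidiens
non lin\'eaires dans le plan, \emph{C. R. Acad. Sci. Paris} 297 (1983).
\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I,
\emph{Arch. Rational Mech. Anal.} 82 (1983).
\bibitem{BGS} F. B\'ethuel, P. Gravejat, J.-C. Saut, Travelling waves for the Gross-Pitaevskii
equation II, \emph{Comm. Math. Phys.} 285 (2009).
\bibitem{BrL} H. Brezis, E. H. Lieb, Minimum action solutions of some vector field equations,
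\emph{Comm. Math. Phys.} 96 (1984).
\bibitem{Chi} D. Chiron, Smooth branch of rarefaction pulses for the nonlinear Schr\"odinger
equation and the Euler-Korteweg system in 2d, \emph{Ann. H. Lebesgue} 6 (2023), 767--845.
\bibitem{CM} D. Chiron, M. Mari\c{s}, Traveling waves for nonlinear Schr\"odinger equations with
nonzero conditions at infinity, \emph{Arch. Ration. Mech. Anal.} 226 (2017).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second
order}, Springer, 2001.
\bibitem{GLQW} C. Gui, S. Lai, G. Qin, J. Wei, Planar Gross--Pitaevskii traveling waves at every
subsonic speed, arXiv:2609.08906.
\bibitem{Hel} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, Cambridge
University Press, 2002.
\bibitem{HKW} S. Hildebrandt, H. Kaul, K.-O. Widman, An existence theorem for harmonic mappings of
Riemannian manifolds, \emph{Acta Math.} 138 (1977).
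\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the calculus of variations.
The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem{Mar} M. Mari\c{s}, Traveling waves for nonlinear Schr\"odinger equations with nonzero
conditions at infinity, \emph{Ann. of Math.} 178 (2013).
\bibitem{Mey} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order
elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{Sta} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du
second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965).
\bibitem{Vas} M.-A. Vassenet, Transonic limit of traveling waves of the Euler-Korteweg system,
arXiv:2212.02819.
\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems,
\emph{Manuscripta Math.} 5 (1971).
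\end{thebibliography}

\end{document}
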